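\documentclass[cleveref,a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\bw}{bw}

\hideLIPIcs
\nolinenumbers

\title{Treewidth of Planar Graphs is at most 3 Times their Treelength, and This is Tight}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Treewidth of Planar Graphs is at most 3 Times their Treelength}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph theory}
\keywords{treewidth, treelength, branchwidth, planar graph, Euler genus}

\begin{document}
\maketitle

\begin{abstract}
Treelength, introduced by Dourisboure and Gavoille [Discrete Math., 2007], measures the bags of a tree-decomposition by their diameter instead of their size.
Graphs of treelength $\ell$ are known to have treewidth at most $12\ell$ if they are planar, by Dieng and Gavoille [EuroComb 2009],
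and $O(g^{3/2}\ell+g^2)$ if they have genus $g\geq1$, by Coudert et al.~[SIAM J.\ Discrete Math., 2016].
We prove that the maximum treewidth of a planar graph of treelength $\ell$ is exactly $3\ell$, for every~$\ell$.
For Euler genus $g\geq1$ and $\ell\geq2$, the maximum is~$\Theta(g\ell)$.
We also show that a planar triangulation of treelength $\ell$ has branchwidth between $2\ell$ and $2\ell+2$,
so its treelength can be computed in polynomial time with additive error at most~$1$.
\end{abstract}

\section{Introduction}

Treelength is a metric counterpart of treewidth, introduced by Dourisboure and Gavoille~\cite{DoG07}.

All graphs in this paper are finite and connected.
A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and \emph{bags} $B_t\subseteq V(G)$, $t\in V(T)$,
such that the ends of every edge share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree of~$T$.
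We measure it in two ways:
\begin{itemize}
\item its \emph{width} is the largest size of a bag minus one, and
\item its \emph{length} is the largest distance, measured in $G$, between two vertices of one bag.
\end{itemize}
The \emph{treewidth} $\tw(G)$ and the \emph{treelength} $\tl(G)$ are the minimum width and the minimum length of a tree-decomposition of~$G$.

\smallskip
Cliques and cycles show that neither parameter is bounded by a function of the other.
On a fixed surface, however, treelength does bound treewidth.
The special case of small diameter is classical.
A planar graph of radius $r$ has treewidth at most $3r+1$ by Robertson and Seymour~\cite{RS84},
and for Euler genus $g$ the bound is $O((g+1)r)$ by Eppstein~\cite{Epp00}, refined to $(2g+3)r$ by Dujmovi\'c, Morin and Wood~\cite{DMW17}.
The known bounds in terms of treelength are considerably weaker.
Dieng and Gavoille~\cite{DiG09} proved $\tw(G)\leq12\tl(G)$ for planar graphs.
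Coudert, Ducoffe and Nisse~\cite{CDN16} obtained a linear bound for every class excluding an apex graph as a minor,
and in particular $\tw(G)=O(g^{3/2}\tl(G)+g^2)$ for genus~$g\geq1$.

We determine the optimal bound for planar graphs exactly, and on other surfaces up to a constant factor.
The same argument applies to the branchwidth $\bw(G)$, which for triangulations turns out to be almost exactly twice the treelength.
In contrast, deciding whether a general graph has treelength at most $2$ is NP-complete~\cite{Lok10}.

\begin{theorem}\label{thm:planar}
Every planar graph $G$ satisfies $\tw(G)\leq3\tl(G)$.
For every $\ell\geq1$, there is a planar graph of treelength $\ell$ and treewidth~$3\ell$.
\end{theorem}

\begin{theorem}\label{thm:branch}
Every planar graph $G$ satisfies $\bw(G)\leq2\tl(G)+2$.
If $G$ is a simple plane triangulation, then also $\bw(G)\geq2\tl(G)$,
and a tree-decomposition of $G$ of length at most $\tl(G)+1$ can be found in polynomial time.
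\end{theorem}

\begin{theorem}\label{thm:genus}
Every graph $G$ of Euler genus $g$ satisfies $\tw(G)\leq(2g+5)\tl(G)+g$.
There is a constant $c>0$ such that, for all $g\geq0$ and $\ell\geq2$, some graph of Euler genus at most $g$
and treelength at most $\ell$ has treewidth at least $c(g+1)\ell$.
\end{theorem}

The bounds for small radius use cycles formed by an edge and two shortest paths to a fixed root, as in Lipton and Tarjan~\cite{LT79}.
With small treelength, no single root need be close to all vertices.
We therefore let the root move through the tree-decomposition, and we show that in the plane each move involves only three shortest paths at a time.
The bookkeeping is done modulo~$2$, by filling short cycles and summing the fillings, in the spirit of Gromov's estimates of the filling radius~\cite{Gro83}.

\section{Proving the bounds for planar graphs}\label{sec:planar}

The following terminology is set up for an arbitrary surface, since it will be reused in \Cref{sec:genus}.

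A \emph{map} is a multigraph with at least two vertices (loops are allowed), embedded in a closed connected surface so that every face is an open disc.
The width parameters of a map are those of its underlying simple graph; in particular, its treelength is at least~$1$.
A map is \emph{triangular} if the boundary walk of every face has length at most~$3$.
Our upper bounds are trivial for the one-vertex graph, and adding edges decreases neither treewidth nor branchwidth.
By the next claim, it is thus enough to prove them for triangular maps.

\begin{claim}\label{clm:triangulate}
Every map can be extended, by adding edges, to a triangular map in the same surface without increasing its treelength.
\end{claim}
\begin{claimproof}
Fix a tree-decomposition of minimum length, and let $H$ be the graph in which two distinct vertices are adjacent if they share a bag.
Then $H$ is chordal.

Consider a face with boundary walk $v_1,\ldots,v_k$, where $k\geq4$.
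There are two distinct, cyclically non-consecutive positions $i,j$ such that $v_i$ and $v_j$ share a bag (possibly $v_i=v_j$).
Indeed, if the $k$ vertices are distinct, they form a cycle of $H$, and we take a chord.
If a vertex is repeated at two non-consecutive positions, we take those.
If $v_i=v_{i+1}$, we take $i$ and~$i+2$.

An edge drawn between these two corners splits the face into two shorter ones.
The tree-decomposition remains valid and no distance increases.
We repeat this until the map is triangular.
\end{claimproof}

We regard sets of edges and sets of faces as vectors over $\mathrm{GF}(2)$, so $+$ stands for symmetric difference.
A path occurring in a sum stands for its edge set.
A set of edges is \emph{even} if every vertex has even degree in it, with loops counted twice.
For a set $z$ of edges, $V(z)$ is the set of their ends.
For a face or a set of faces, $V(\cdot)$ is the set of incident vertices.

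For a face $f$, let $\partial f$ be the sum of the edges along its boundary walk.
For a set $D$ of faces, let $\partial D=\sum_{f\in D}\partial f$; this is the set of edges having a face of $D$ on exactly one side.
Sets of the form $\partial D$ are even, and are called \emph{boundaries}.
We use two standard facts:
\begin{itemize}
\item $\partial D=\emptyset$ if and only if $D$ is empty or consists of all faces.
Hence every boundary equals $\partial D$ for exactly two sets $D$, and these are complementary.
\item In a surface of Euler genus $g$, the boundaries form a subspace of codimension $g$ in the space of even sets.
In the sphere, every even set is a boundary.
\end{itemize}

The next claim will allow the root to move in steps of length one.
The cycle space was used for a similar purpose in~\cite{CDN16}.

\begin{claim}\label{clm:connected}
Every triangular map $G$ in the sphere has a tree-decomposition of length $\tl(G)$ in which every bag induces a connected subgraph.
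\end{claim}
\begin{claimproof}
Define $H$ as in the previous proof.
Let $H'\subseteq H$ be an inclusion-minimal chordal graph containing the underlying simple graph of~$G$.
The maximal cliques of $H'$ are the bags of a tree-decomposition of $G$, and its length is $\tl(G)$.
Bouchitt\'e and Todinca~\cite{BT01} proved that every maximal clique $B$ of a minimal chordal supergraph of $G$ has the following properties,
where $N(K)$ denotes the set of vertices outside $K$ with a neighbour in~$K$:
\begin{enumerate}[(a)]
\item no component $K$ of $G-B$ has $N(K)=B$, and
\item any two distinct vertices of $B$ are adjacent in $G$, or both belong to $N(K)$ for some component $K$ of $G-B$.
\end{enumerate}

Suppose that $x,y\in B$ lie in different components of $G[B]$, and let $A$ be the component containing~$x$.
By (b), we have $x,y\in N(K)$ for a component $K$ of $G-B$.
By (a), there is $w\in B\setminus N(K)$.
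By (b) again, $w$ is joined to each of $x,y$ by a path avoiding~$K$.
Adding an $x$--$y$ path with interior in $K$, we get a closed walk which uses exactly one edge between $A$ and~$K$.

On the other hand, suppose that the boundary walk of a face uses an edge between $A$ and~$K$.
Each vertex of this face is equal or adjacent to each end of that edge.
So it lies in $K$ or in $B$, and in the latter case it lies in~$A$.
The walk therefore stays in $A\cup K$, and it passes between $A$ and $K$ an even number of times.
Consequently, every boundary contains an even number of edges between $A$ and~$K$.
This is a contradiction, since the sum of the edges of our closed walk is even, and hence a boundary.
\end{claimproof}

The boundaries of all faces of a map sum to zero.
Our core lemma says that, if the treelength is small, this global relation follows from relations on few vertices.

\begin{lemma}\label{lem:core}
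Let $G$ be a triangular map in the sphere, and let $\ell=\tl(G)$.
Call an even set $z$ \emph{short} if $|V(z)|\leq2\ell+2$.
Assume that $F$ assigns a set of faces to every short even set, and that
\begin{equation}\label{eq:additive}
F(z_1)+F(z_2)=F(z_1+z_2)
\end{equation}
whenever $z_1$, $z_2$ and $z_1+z_2$ are short and $|V(z_1)\cup V(z_2)|\leq3\ell+1$.
Then $\sum_fF(\partial f)=\emptyset$, where $f$ ranges over all faces of~$G$.
\end{lemma}

In the applications, $F(z)$ is the ``small side'' of $z$, that is, the side away from a highly connected part of~$G$.
The small side of a facial boundary is the face itself, so the sum in \Cref{lem:core} would consist of all faces.
For treewidth, this is made precise as follows.

\begin{claim}\label{clm:haven}
Let $G$ be a triangular map in any surface, with $\tw(G)\geq k\geq3$.
One can assign a set of faces $F(z)$ to every boundary $z$ with $|V(z)|\leq k$ so that
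\begin{enumerate}[(I)]
\item equation \eqref{eq:additive} holds for all boundaries $z_1,z_2$ with $|V(z_1)\cup V(z_2)|\leq k$, and
\item $F(\partial f)=\{f\}$ for every face~$f$.
\end{enumerate}
\end{claim}
\begin{claimproof}
By Seymour and Thomas~\cite{ST93}, $G$ has a haven of order $k+1$.
This gives, for every set $X$ of at most $k$ vertices, a component $\beta(X)$ of $G-X$,
such that $\beta(X')\subseteq\beta(X)$ whenever $X\subseteq X'$ and $|X'|\leq k$.

Let $z=\partial D$ with $|V(z)|\leq k$.
At a vertex outside $V(z)$, either all incident faces belong to $D$, or none does.
Since adjacent vertices share a face, the same holds for the faces incident with a component of $G-V(z)$.
Hence exactly one of the two sets with boundary $z$ contains no face incident with $\beta(V(z))$, and we call it~$F(z)$.

For every $X\supseteq V(z)$ with $|X|\leq k$, the component $\beta(X)$ is contained in $\beta(V(z))$.
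So $F(z)$ is also the unique set with boundary $z$ that contains no face incident with $\beta(X)$.
Taking $X=V(z_1)\cup V(z_2)$ gives~(I), and taking $X=V(f)$ gives~(II).
\end{claimproof}

Both planar upper bounds are short consequences of \Cref{lem:core}.

\begin{proof}[Proof of \Cref{thm:planar} (the upper bound)]
Let $G$ be a triangular map in the sphere with $\tl(G)=\ell$, and suppose that $\tw(G)\geq3\ell+1$.
Take $F$ from \Cref{clm:haven} with $k=3\ell+1$.
Every even set is a boundary and $2\ell+2\leq k$, so $F$ satisfies the assumptions of \Cref{lem:core}.
But $\sum_fF(\partial f)$ is the set of all faces by~(II), a contradiction.
\end{proof}

A \emph{branch-decomposition} of a simple graph $G$ is a tree with all inner nodes of degree~$3$, whose leaves are the edges of~$G$.
Each edge of the tree splits $E(G)$ into two parts, and its \emph{middle set} consists of the vertices incident with both parts.
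The \emph{branchwidth} is the minimum, over all branch-decompositions, of the largest size of a middle set.

A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$.
A \emph{tangle of order $\theta$} is a set $\mathcal T$ containing exactly one of $(A,B)$ and $(B,A)$ for every separation of order less than $\theta$,
such that no three members $(A_i,B_i)\in\mathcal T$, not necessarily distinct, satisfy $G[A_1]\cup G[A_2]\cup G[A_3]=G$.
By Robertson and Seymour~\cite{RS91}, a graph of branchwidth at least $\theta\geq3$ has a tangle of order~$\theta$.

\begin{proof}[Proof of \Cref{thm:branch} (the upper bound)]
Let $G$ be a triangular map in the sphere with $\tl(G)=\ell$, and suppose that it has a tangle $\mathcal T$ of order $2\ell+3$.
Let $z$ be a short even set, and let $D,D'$ be the two sets of faces with boundary~$z$.
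Then $(V(D),V(D'))$ is a separation with $V(D)\cap V(D')\subseteq V(z)$.
Name the two sets so that $(V(D),V(D'))\in\mathcal T$, and put $F(z)=D$.

If $z_1$, $z_2$ and $z_1+z_2$ are short, then $F(z_1)+F(z_2)+F(z_1+z_2)$ has empty boundary.
If this sum consisted of all faces, then the three sets would cover all faces, and the subgraphs induced by their vertices would cover~$G$.
So the sum is empty, and \eqref{eq:additive} holds.

Let $f$ be a face, and let $D$ be the set of all other faces.
The separation $(V(G),V(f))$ cannot belong to a tangle, so $(V(f),V(G))\in\mathcal T$.
Since $G[V(f)]\cup G[V(D)]=G$, we get $(V(D),V(f))\notin\mathcal T$.
Thus $F(\partial f)=\{f\}$ for every $f$, which contradicts \Cref{lem:core}.
\end{proof}

We turn to the lemma itself.

\begin{proof}[Proof of \Cref{lem:core}]
Fix a tree-decomposition $(T,(B_t))$ given by \Cref{clm:connected}.
For every ordered pair $u,x$ of vertices sharing a bag, fix a shortest $u$--$x$ path $P_{ux}$ in~$G$.
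It has length at most $\ell$, and it may leave the bag.

For a vertex $u$ and an edge $e=xy$ such that $u,x,y$ lie in one bag, let
\[
\gamma_u(e)=P_{ux}+e+P_{uy}.
\]
This is an even set on at most $2\ell+1$ vertices.
For $u\in B_t$ and a set $z$ of edges of $G[B_t]$, let
\[
\Phi_u(z)=\sum_{e\in z}F(\gamma_u(e)).
\]
The value $\Phi_u(z)$ is linear in $z$ and does not depend on~$t$.
Note that $z$ need not be short, since a bag may be arbitrarily large.
We first compare $\Phi_u$ with~$F$.

\begin{claim}\label{clm:face}
If $u\in B_t$ and $f$ is a face with $V(f)\subseteq B_t$, then $\Phi_u(\partial f)=F(\partial f)$.
\end{claim}
\begin{claimproof}
Let $e_1,\ldots,e_m$, $m\leq3$, be the edges along the boundary walk of~$f$.
Then $\Phi_u(\partial f)=\sum_iF(\gamma_u(e_i))$, and $\sum_i\gamma_u(e_i)=\partial f$ because the paths cancel in pairs.
All vertices involved lie on the paths $P_{ux}$ with $x\in V(f)$, which together have at most $3\ell+1$ vertices.

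Every partial sum $\gamma_u(e_1)+\cdots+\gamma_u(e_j)$ is short.
This is clear for $j=1$ and for $j=m$.
For $j=2$, the sum equals $P_{ux}+e_1+e_2+P_{uy}$, where $x,y$ are the ends of the walk $e_1e_2$, so it has at most $2\ell+2$ vertices.
The claim follows by applying \eqref{eq:additive} $m-1$ times.
\end{claimproof}

The next step, in which the root moves, is the heart of the proof.

\begin{claim}\label{clm:move}
If $u,u'\in B_t$ and $z$ is an even set of edges of $G[B_t]$, then $\Phi_u(z)=\Phi_{u'}(z)$.
\end{claim}
\begin{claimproof}
As $G[B_t]$ is connected, we may assume that $u$ and $u'$ are joined by an edge~$q$.
For $x\in V(z)$, define the short even set
\[
\tau(x)=P_{ux}+P_{u'x}+q.
\]
For every edge $e=xy$ of $z$, we have
\begin{equation}\label{eq:square}
\gamma_u(e)+\tau(x)\;=\;P_{uy}+e+P_{u'x}+q\;=\;\gamma_{u'}(e)+\tau(y).
\end{equation}
The middle expression is short, since its vertices lie on $P_{uy}\cup P_{u'x}$.

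Although \eqref{eq:square} involves four shortest paths, each of its two sides involves only three.
The vertices of $\gamma_u(e)$ and $\tau(x)$ lie on $P_{ux}\cup P_{uy}\cup P_{u'x}$.
Each of the last two paths shares an end with the first one, so there are at most $3\ell+1$ such vertices.
Likewise, the vertices of $\gamma_{u'}(e)$ and $\tau(y)$ lie on $P_{u'y}\cup P_{u'x}\cup P_{uy}$, and there are at most $3\ell+1$ of them.
We may therefore apply \eqref{eq:additive} to both sides of \eqref{eq:square}, and we obtain
\begin{equation}\label{eq:telescope}
F(\gamma_u(e))+F(\gamma_{u'}(e))=F(\tau(x))+F(\tau(y)).
\end{equation}
Sum \eqref{eq:telescope} over all $e\in z$.
The left-hand sides add up to $\Phi_u(z)+\Phi_{u'}(z)$.
On the right, each $F(\tau(x))$ occurs an even number of times, because $z$ is even.
\end{claimproof}

For an even set $z$ in $G[B_t]$, we may now write $\Psi_t(z)$ for the common value of $\Phi_u(z)$ over $u\in B_t$.
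The function $\Psi_t$ is linear.
Moreover,
\begin{equation}\label{eq:agree}
\Psi_s(z)=\Psi_t(z)\qquad\text{whenever } V(z)\subseteq B_s\cap B_t.
\end{equation}
This is trivial for $z=\emptyset$, and otherwise both sides equal $\Phi_u(z)$ for any $u\in V(z)$.

The vertices of a face form a clique, so we can assign every face $f$ to one node of $T$ whose bag contains~$V(f)$.
Root $T$ at a node $r$, and let $D_t$ be the set of faces assigned to $t$ and its descendants.
Suppose that $t$ has a parent~$p$.
Every edge of $\partial D_t$ is incident with a face assigned inside the subtree at $t$, and with a face assigned outside it.
Hence $V(\partial D_t)\subseteq B_t\cap B_p$.
At the root we have $\partial D_r=\emptyset$.

We show by induction from the leaves that
\[
\Psi_t(\partial D_t)=\sum_{f\in D_t}F(\partial f).
\]
The set $\partial D_t$ is the sum of $\partial f$ over the faces $f$ assigned to $t$, and of $\partial D_s$ over the children $s$ of~$t$.
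All these summands are even sets in $G[B_t]$.
We have $\Psi_t(\partial f)=F(\partial f)$ by \Cref{clm:face}, and $\Psi_t(\partial D_s)=\Psi_s(\partial D_s)$ by \eqref{eq:agree}.
Linearity of $\Psi_t$ and the induction hypothesis give the equality for~$t$.

For $t=r$, it reads $\sum_fF(\partial f)=\Psi_r(\emptyset)=\emptyset$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:planar} (tightness)]
Let $m=2\ell+1$.
A \emph{tube} is the graph on $\{1,\ldots,(3\ell+1)m\}$ in which $i$ and $j$ are adjacent if $|i-j|\in\{1,m-1,m\}$.
Any $m$ consecutive vertices form a cycle $C_i=(i,i+1,\ldots,i+m-1)$.
A tube has a plane drawing in which $C_1$ bounds a face.
To get it, start from $C_1$, and for $i=1,2,\ldots$ insert the vertex $i+m$ inside $C_i$ and join it to the three consecutive vertices $i+m-1$, $i$, $i+1$ of~$C_i$.
This creates a face bounded by~$C_{i+1}$.

The sets $\{i,\ldots,i+m\}$ are the bags of a path-decomposition of the tube.
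In such a bag, $i$ and $i+m$ are adjacent, and every other pair lies on $C_i$ or on~$C_{i+1}$.
So this decomposition has length at most~$\ell$.

Let $S$ consist of three paths of length $\ell$ with one common end and otherwise disjoint, together with a triangle on their other ends.
Then $S$ has $3\ell+1$ vertices, and each two of the paths determine a facial cycle of length~$m$.
Construct a planar graph $G_\ell$ by gluing a tube along $C_1$ into each of these three faces.
Any two vertices of $S$ lie on one of the three cycles.
Attaching the three path-decompositions to a central bag $V(S)$ thus shows that $\tl(G_\ell)\leq\ell$.

Each tube contains $3\ell+1$ disjoint \emph{rings} $C_1,C_{m+1},C_{2m+1},\ldots$, and $m$ disjoint \emph{lanes}, which are the paths on the residue classes modulo~$m$.
Every ring meets every lane of its tube.
For $v\in V(S)$, let $L_v$ be the union of the lanes starting at~$v$.
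The $3\ell+1$ subgraphs $L_v$ are connected and pairwise disjoint, and each has lanes in at least two tubes.

Let $\mathcal B$ be the family of all subgraphs formed by some $L_v$ and one ring from each tube in which $L_v$ has a lane.
These subgraphs are connected.
Any two of them use a common tube, and so they intersect.
By the Helly property of subtrees, every tree-decomposition of $G_\ell$ has a bag meeting all members of~$\mathcal B$.
A set of at most $3\ell$ vertices misses some $L_v$ and some ring of each tube, and hence misses a member of~$\mathcal B$.
Therefore $\tw(G_\ell)\geq3\ell$.
The upper bound now forces $\tl(G_\ell)=\ell$ and $\tw(G_\ell)=3\ell$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:branch} (triangulations and the algorithm)]
Let $G$ be a simple plane triangulation, and let $k=\bw(G)\geq2$.
We use the theorem on sphere-cut decompositions~\cite{ST94,DPBF10,MP22}.
It states that for a simple bridgeless plane graph one can find, in polynomial time, an optimal branch-decomposition
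in which every middle set is the set of vertices on a simple closed curve that meets the drawing only in vertices.

Consecutive vertices on such a curve share a face, so they are adjacent in~$G$.
Thus any two vertices of a middle set are at distance at most $\lfloor k/2\rfloor$.
Form the usual tree-decomposition on the same tree: the bag of a leaf consists of the ends of its edge,
and the bag of an inner node is the union of the three incident middle sets.
Every vertex of this union lies in at least two of the three sets, so any two such vertices share a middle set.
The decomposition therefore has length at most $\lfloor k/2\rfloor$.
Together with the upper bound on $k$, this gives
\[
\tl(G)\leq\lfloor k/2\rfloor\leq\tl(G)+1.\qedhere
\]
\end{proof}

\section{Proving the bound for graphs on surfaces}\label{sec:genus}

The argument of \Cref{sec:planar} uses the sphere in two places, and each needs a replacement:
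\begin{itemize}
\item An even set need not be a boundary, and then it has no small side.
We correct it by a combination of at most $g$ small even sets, fixed once for the whole graph.
This costs $(2\ell+1)g$ vertices.
\item \Cref{clm:connected} is not available, so the root may have to jump between two components of a bag.
A jump costs two additional shortest paths.
\end{itemize}

The second point leads to the following variant of the core lemma.

\begin{lemma}\label{lem:coregenus}
Let $G$ be a triangular map in any surface, and let $\ell=\tl(G)$.
Let $Z$ be the vector space spanned by the even sets on at most $2\ell+1$ vertices.
Assume that $F$ assigns a set of faces to every $z\in Z$ with $|V(z)|\leq5\ell$,
and that \eqref{eq:additive} holds for all $z_1,z_2\in Z$ with $|V(z_1)\cup V(z_2)|\leq5\ell$.
Then $\sum_fF(\partial f)=\emptyset$.
\end{lemma}

Since $2\ell+1\geq3$, the space $Z$ contains every $\partial f$, and hence all boundaries.

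\begin{proof}[Proof of \Cref{thm:genus} (the upper bound)]
An embedding of a connected graph in a surface of minimum Euler genus is cellular.
By \Cref{clm:triangulate}, we may thus assume that $G$ is a triangular map in a surface of Euler genus~$g$.
Let $\ell=\tl(G)$ and $k=(2\ell+1)g+5\ell$, and suppose that $\tw(G)\geq k$.
Let $F_0$ be the function given by \Cref{clm:haven}.

The boundaries have codimension $h\leq g$ in~$Z$.
Choose even sets $y_1,\ldots,y_h$, each on at most $2\ell+1$ vertices, which form a basis of $Z$ modulo the boundaries.
The set $Y=\bigcup_iV(y_i)$ has at most $(2\ell+1)g$ vertices.
Every $z\in Z$ is uniquely the sum of a boundary $\pi(z)$ and a combination of $y_1,\ldots,y_h$.
The function $\pi$ is linear, it fixes all boundaries, and $V(\pi(z))\subseteq V(z)\cup Y$.

It follows from \Cref{clm:haven} that $F(z)=F_0(\pi(z))$ satisfies the assumptions of \Cref{lem:coregenus}, and that $F(\partial f)=\{f\}$ for every face~$f$.
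This is a contradiction, so $\tw(G)<k=(2g+5)\ell+g$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:coregenus}]
Take any tree-decomposition of length $\ell$ with nonempty bags, and define $P_{ux}$, $\gamma_u$ and $\Phi_u$ as in the proof of \Cref{lem:core}.
All sets $\gamma_u(e)$ belong to~$Z$.
\Cref{clm:face} holds with the same proof, since $3\ell+1\leq5\ell$.

We reprove \Cref{clm:move} without assuming that the bag is connected.
Let $u,u'\in B_t$, and let $z$ be an even set in $G[B_t]$.
The components of an even set are even, so by linearity we may assume that $z$ is nonempty and connected.
Fix $x_0\in V(z)$, and put
\[
q=P_{ux_0}+P_{u'x_0},\qquad \tau(x)=P_{ux}+P_{u'x}+q\quad\text{for }x\in V(z).
\]
Identity \eqref{eq:square} still holds for every edge $e=xy$ of~$z$.
In particular, $\tau(x)+\tau(y)=\gamma_u(e)+\gamma_{u'}(e)\in Z$.
Since $\tau(x_0)=\emptyset$ and $z$ is connected, all sets $\tau(x)$ belong to~$Z$.

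On either side of \eqref{eq:square}, the three paths counted earlier have at most $3\ell+1$ vertices, among them $u$ and~$u'$.
The paths $P_{ux_0}$ and $P_{u'x_0}$ add at most $2\ell-1$ further vertices, giving at most $5\ell$ in total.
So \eqref{eq:additive} applies to both sides and yields \eqref{eq:telescope}.
Summing over $e\in z$ gives $\Phi_u(z)=\Phi_{u'}(z)$.

The remainder of the proof of \Cref{lem:core}, from the definition of $\Psi_t$ onwards, uses only these two claims and the fact that $G$ is a triangular map.
It applies without change.
\end{proof}

\begin{proof}[Proof of \Cref{thm:genus} (the lower bound)]
For $g<6$ we take the graphs from \Cref{thm:planar}, so assume $g\geq6$.
Let $n$ be the largest even integer with $3n/2\leq g$, and let $s=\lfloor\ell/2\rfloor$.
Then $n\geq\max(4,g/3)$ and $s\geq\ell/3$.
Cubic expanders have linear treewidth (see, e.g.,~\cite{GM09}).
Hence there is a cubic graph $H$ on $n$ vertices with $k:=\tw(H)+1\geq\alpha n$, where $\alpha>0$ is an absolute constant.

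Replace every vertex $v$ of $H$ by an $s\times s$ grid $Q_v$, and allot three of its sides to the three edges at~$v$.
For every edge of $H$, join the two sides allotted to it by a matching of $s$ edges which respects their linear orders.
Finally, add one vertex adjacent to the whole fourth side of every grid.
The resulting graph $G$ has radius at most $s$, and so $\tl(G)\leq2s\leq\ell$.

Draw each grid and the added vertex in its own disc, and draw the $3n/2+n$ bundles of edges between them on bands.
The union of the discs and bands has Euler characteristic $1-3n/2$.
Capping its boundary components gives a closed surface of Euler genus at most $3n/2\leq g$.

It remains to bound the treewidth.
A \emph{bramble} is a family of connected subgraphs, any two of which intersect or are joined by an edge.
Its \emph{order} is the least size of a vertex set meeting all its members.
The maximum order of a bramble equals the treewidth plus one~\cite{ST93}.
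Fix a bramble of order $k$ in~$H$.

Let $X\subseteq V(G)$ with $|X|<ks/2$.
Fewer than $k$ grids contain at least $s/2$ vertices of~$X$.
So the bramble has a member $A_X$ such that $|X\cap V(Q_v)|<s/2$ for all $v\in V(A_X)$.
For such $v$, let $M_v(X)$ be the union of the rows and columns of $Q_v$ which avoid~$X$.
It is connected, and it contains more than half of the rows, of the columns, and of each side of~$Q_v$.

For any two such sets $X,X'$, possibly equal, it follows that $M_v(X)$ intersects $M_w(X')$ if $v=w$, and is joined to it by an edge if $vw\in E(H)$.
Thus the subgraphs induced by $\bigcup_{v\in V(A_X)}V(M_v(X))$, one for each $X$, form a bramble in~$G$.
The member belonging to $X$ avoids~$X$.
Hence $\tw(G)+1\geq ks/2\geq\alpha g\ell/18$, and since $\tw(G)\geq1$, we get $\tw(G)\geq\alpha g\ell/36$.
\end{proof}

\section{Conclusion}

The maximum treewidth of a planar graph of treelength $\ell$ is exactly $3\ell$.
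On surfaces we have determined the order of growth, but not the constant in front of $g\ell$.
Our leading term $2g\ell$ matches the bound known for graphs of radius $\ell$~\cite{DMW17}, and we do not know whether it is optimal.

For a plane triangulation of branchwidth $k$, \Cref{thm:branch} gives the treelength exactly when $k$ is odd, namely $(k-1)/2$.
When $k$ is even, the treelength is $k/2$ or $k/2-1$, and both cases occur already for $k=4$.
The octahedron has treelength $2$, while $K_4$ with a new vertex of degree $3$ in each face is chordal and has treelength~$1$.
We leave open whether the two cases can be distinguished in polynomial time.

\begin{thebibliography}{99}

\bibitem{BT01}
V.~Bouchitt\'e and I.~Todinca.
Treewidth and minimum fill-in: grouping the minimal separators.
\emph{SIAM J. Comput.}, 31(1):212--232, 2001.

\bibitem{CDN16}
D.~Coudert, G.~Ducoffe, and N.~Nisse.
To approximate treewidth, use treelength!
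\emph{SIAM J. Discrete Math.}, 30(3):1424--1436, 2016.

\bibitem{DiG09}
Y.~Dieng and C.~Gavoille.
On the tree-width of planar graphs.
\emph{Electron. Notes Discrete Math.}, 34:593--596, 2009.

\bibitem{DPBF10}
F.~Dorn, E.~Penninkx, H.~L. Bodlaender, and F.~V. Fomin.
Efficient exact algorithms on planar graphs: exploiting sphere cut decompositions.
\emph{Algorithmica}, 58(3):790--810, 2010.

\bibitem{DoG07}
Y.~Dourisboure and C.~Gavoille.
Tree-decompositions with bags of small diameter.
\emph{Discrete Math.}, 307(16):2008--2029, 2007.

\bibitem{DMW17}
V.~Dujmovi\'c, P.~Morin, and D.~R. Wood.
Layered separators in minor-closed graph classes with applications.
\emph{J. Combin. Theory Ser. B}, 127:111--147, 2017.

\bibitem{Epp00}
D.~Eppstein.
Diameter and treewidth in minor-closed graph families.
\emph{Algorithmica}, 27:275--291, 2000.

\bibitem{GM09}
M.~Grohe and D.~Marx.
On tree width, bramble size, and expansion.
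\emph{J. Combin. Theory Ser. B}, 99(1):218--228, 2009.

\bibitem{Gro83}
M.~Gromov.
Filling Riemannian manifolds.
\emph{J. Differential Geom.}, 18(1):1--147, 1983.

\bibitem{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem{Lok10}
D.~Lokshtanov.
On the complexity of computing treelength.
\emph{Discrete Appl. Math.}, 158(7):820--827, 2010.

\bibitem{MP22}
D.~Marx and M.~Pilipczuk.
Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams.
\emph{ACM Trans. Algorithms}, 18(2), 2022.

\bibitem{RS84}
N.~Robertson and P.~D. Seymour.
Graph minors. III. Planar tree-width.
\emph{J. Combin. Theory Ser. B}, 36(1):49--64, 1984.

\bibitem{RS91}
N.~Robertson and P.~D. Seymour.
Graph minors. X. Obstructions to tree-decomposition.
\emph{J. Combin. Theory Ser. B}, 52(2):153--190, 1991.

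\bibitem{ST93}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{J. Combin. Theory Ser. B}, 58(1):22--33, 1993.

\bibitem{ST94}
P.~D. Seymour and R.~Thomas.
Call routing and the ratcatcher.
\emph{Combinatorica}, 14(2):217--241, 1994.

\end{thebibliography}

\end{document}
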